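\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}{\bf\Large The General Action for Twisted Self-Duality}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The equations of a system of interacting $p$-forms can be written as a twisted self-duality condition $F=\cS\,{*F}$ together with nonlinear Bianchi identities $dF=Q(F)$. Actions containing all the electric and magnetic potentials are known for particular couplings $Q$. We give a single explicit local action for every $Q$ that is a gradient with respect to the electric-magnetic pairing. It holds in any dimension and for any spatial topology, allows chiral forms, and needs no one-potential Lagrangian as input. We then prove the converse for massless gauge forms: if $Q$ is not a gradient, no local action with the standard free brackets exists, whatever finite set of auxiliary fields and whatever derivatives it uses. Finally, we prove that the lack of manifest Lorentz invariance cannot be cured. In particular, no manifestly covariant quadratic action with finitely many fields describes exactly one chiral form, or exactly one Maxwell field with manifest duality.
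\end{abstract}

\section{Introduction}

Electricity and magnetism enter the field equations of supergravity on the same footing. When each field strength is listed together with its dual in a column $F$, the equations for the forms become
\begin{equation}
F=\cS\,{*F},\qquad dF=Q(F). \label{system}
\end{equation}
The first equation is twisted self-duality \cite{CJLP}. The second contains the couplings, through a polynomial $Q$ in exterior products of the field strengths. Such systems make sense without any Lagrangian, and have been studied in that generality in \cite{SS}. One would like to know which of them come from an action, and what that action is.

Bunster and Henneaux \cite{BH}, building on \cite{DT,HT,ScSe}, obtained two-potential actions by starting from a standard Lagrangian and solving its Gauss constraints. They worked out Chern-Simons terms and the coupling of a 1-form to a 2-form, in trivial topology, and indicated how to treat similar couplings. Actions with an auxiliary scalar \cite{PST,Mk} exist for the maximal supergravities in ten and eleven dimensions \cite{sugra}, and four-dimensional gaugings were treated in \cite{Sam}.

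More recently such actions have been derived from topological theories in one more dimension \cite{ACHST,EJM,BCH}. The couplings covered in this way are non-abelian currents in two dimensions, powers of a single field strength, and the Ramond-Ramond sector. General couplings among several forms were left open in \cite{EJM}. The general graded symplectic structure \cite{AKSZ} used below does appear in \cite{PSV}. There, however, an action is obtained after choosing a $Q$-invariant Lagrangian submanifold, that is, a duality frame. Such a choice breaks the electric-magnetic symmetry, and it is impossible when the chiral forms are unbalanced.

This paper establishes three results.
\begin{enumerate}
\item Whenever $Q$ is a gradient, the system (\ref{system}) follows from the action (\ref{action}), in which all potentials appear symmetrically (Theorem \ref{exist}).
\item For massless gauge forms the gradient condition is also necessary, within a very large class of local actions (Theorem \ref{converse}). For these fields, (\ref{action}) therefore covers every coupling that any such action can cover. The closest earlier result is the classification of first-order deformations of the standard free action \cite{HK}. Here the equations are given instead, the fields of the action are arbitrary, and the statement holds to all orders.
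\item Manifest covariance is incompatible with the presence of both potentials (Theorem \ref{nopot}). It is also incompatible with chirality, or with manifest duality, of a single form without extra degrees of freedom (Theorem \ref{nocov}). This was argued for chiral forms in \cite{MS} and suggested for duality in \cite{BH}. We know of no earlier proof that allows arbitrary auxiliary fields and derivatives.
\end{enumerate}

Section 2 sets up the equations, first without and then with couplings. Section 3 constructs the action and recovers the known cases. Section 4 proves the converse, Section 5 deals with covariance, and Section 6 contains concluding remarks. All fields are classical and bosonic.

\section{Twisted Self-Duality for an Arbitrary Collection of Forms}

\subsection{The Free Case}

Spacetime is an oriented $D$-dimensional Lorentzian manifold $\mathbb R\times\Sigma$ with spacelike slices $t=\text{const}$. The field strengths are finitely many forms $F^a$ of degrees $1\le n_a\le D-1$. Exterior products are understood. A column $u=(u^a)$ has \emph{weight} $|u|$ if each $u^a$ has degree $n_a+|u|$. Field strengths have weight $0$ and potentials have weight $-1$.

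The electric-magnetic pairing is a constant invertible matrix $\omega_{ab}=-(-1)^{n_an_b}\omega_{ba}$ that vanishes unless $n_a+n_b=D$. We set
\begin{equation}
\la u,v\ra=\sum_{a,b}(-1)^{n_a|v|}\,\omega_{ab}\,u^av^b .
\end{equation}
All signs are then governed by the weights. For any form $\gamma$ of degree $r$,
\begin{gather}
\la u,v\ra=-(-1)^{|u||v|}\la v,u\ra,\qquad
\gamma\la u,v\ra=\la\gamma u,v\ra=(-1)^{r|u|}\la u,\gamma v\ra,\nonumber\\
d\la u,v\ra=\la du,v\ra+(-1)^{|u|}\la u,dv\ra .
\end{gather}
The contraction $i_\xi$ with a vector obeys the same Leibniz rule as $d$.

The twist matrix $\cS$ is constant. The operator $\tau=\cS\,*$ acts on columns of weight zero and satisfies $\tau^2=1$ and $\la u,\tau v\ra=\la v,\tau u\ra$. For a Maxwell $p$-form, $\omega$ and $\cS$ are off-diagonal $2\times2$ matrices. For a chiral form they are numbers. Since the pairing is antisymmetric in weight zero,
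\begin{equation}
\la u,v\ra=0\qquad\text{if }\ \tau u=u,\ \ \tau v=v. \label{iso}
\end{equation}

Write $F=B+dt\,E$, with $B$ and $E$ spatial. The column $B$ contains both the electric and the magnetic fields of the one-potential formulation. The Hodge star exchanges components tangent to the slice with components containing its normal. Hence there is exactly one twisted self-dual column with a given spatial part,
\begin{equation}
\cF=B+dt\,\cE(B). \label{calF}
\end{equation}
By (\ref{iso}), $\la\cE(B),B'\ra$ is symmetric in $B$ and $B'$. The energy density therefore obeys
\begin{equation}
\cH=\tfrac12\la\cE(B),B\ra,\qquad \delta\cH=\la\cE(B),\delta B\ra. \label{ham}
\end{equation}
In this notation the free action of \cite{HT,ScSe,BH} is $\int dt\,(\frac12\la E,B\ra-\cH)$, with $F=dA$.

\subsection{Couplings}

Let $Q^a$ be a polynomial of form degree $n_a+1$ in the $F^b$, regarded as free graded-commuting variables, and let $\partial_b$ be the left derivative. We always assume the integrability condition $Q^b\partial_bQ^a=0$. Define
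\begin{equation}
R(F)=dF-Q(F),\qquad \nabla u=du-(-1)^{|u|}u^b\partial_bQ(F).
\end{equation}
Then $\delta R=\nabla\delta F$, and integrability gives $\nabla R=0$ identically. Varying this identity shows that $\nabla^2=0$ when $R=0$.

The following formula will be used repeatedly. If $y$ is a coordinate, and $F$ and $u$ contain no $dy$, then
\begin{equation}
R(F+dy\,u)=R(F)+dy\,(\partial_yF-\nabla u), \label{split}
\end{equation}
where on the right $d$ does not act on $y$. With $y=t$, it splits (\ref{system}) into Gauss laws and evolution equations on $\Sigma$,
\begin{equation}
d_SB=Q(B),\qquad \dot B=\nabla\cE(B), \label{gauss}
\end{equation}
where $d_S$ is the spatial exterior derivative.

We call $Q$ a \emph{gradient} if there is a polynomial $\Theta$ of form degree $D+1$ such that, in the free variables,
\begin{equation}
\la\delta F,Q(F)\ra=\delta\Theta(F). \label{grad}
\end{equation}
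In that case the symmetry of the second derivatives of $\Theta$ gives
\begin{equation}
d\la u,v\ra=\la\nabla u,v\ra+(-1)^{|u|}\la u,\nabla v\ra. \label{parts}
\end{equation}
This is immediate in weight zero. The other weights follow on multiplying $u$ and $v$ by constants of suitable degree.

\section{The Action for Gradient Couplings}

\subsection{Electric and Magnetic Potentials}

The Gauss laws can be solved all at once. Fix any time-independent solution $\bar B$ of them on $\Sigma$. It selects the flux sector, and $\bar B=0$ is allowed. Given a column $A$ of weight $-1$ on spacetime, define $F(s)$ and $F[A]$ by
\begin{equation}
\partial_sF(s)=dA+A^b\partial_bQ(F(s)),\qquad F(0)=\bar B,\qquad F[A]=F(1). \label{flow}
\end{equation}
This is the familiar gauge flow of a free differential algebra. For quadratic $Q$ and $\bar B=0$ it gives an exponential parametrization of the type used in \cite{CJLP}.

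Equation (\ref{flow}) is an ordinary differential equation at each point. Its right-hand side for $F^a$ is affine in the field strengths of degree $n_a$, and otherwise contains only those of lower degree. It can thus be solved for all $s$, degree by degree, and $F[A]$ is a function of $A$, $dA$ and $\bar B$ at the same point.

Put $\hat F=F(s)+ds\,A$. By (\ref{split}) and (\ref{flow}), $R(\hat F)=R(F(s))$. The $ds$ component of $\nabla R(\hat F)=0$ is then a homogeneous linear differential equation in $s$ for $R(F(s))$, whose initial value is zero. Therefore
\begin{equation}
R(\hat F)=0,\qquad\text{and in particular}\qquad R(F[A])=0. \label{flat}
\end{equation}

To vary $F[A]$, let $A$ depend on a parameter $y$, and repeat the construction with $y$ as an additional coordinate. The result has the form $F(s)+dy\,\Delta(s)$. Writing $\delta=\partial_y$, we find from (\ref{flow})
\begin{equation}
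\partial_s\Delta=\delta A+\sum_{b,c}(-1)^{n_b-1}A^b\Delta^c\,\partial_c\partial_bQ(F(s)),\qquad\Delta(0)=0. \label{Deq}
\end{equation}
At $s=1$, equations (\ref{flat}) and (\ref{split}) give
\begin{equation}
\delta F=\nabla\Delta,\qquad \Delta=U\,\delta A, \label{var}
\end{equation}
where the matrix $U$ acts on $\delta A$ without differentiating it.

By (\ref{Deq}), $U$ is block triangular in the form degree. Its diagonal part is $(e^\rho-1)/\rho$, where
\[
\rho^a{}_c=\sum_{n_b=1}A^b\,\partial_c\partial_bQ^a\qquad(n_a=n_c)
\]
depends only on the scalar potentials. We call $A$ \emph{regular} if $\rho$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$, so that $U$ is invertible. This is the usual restriction on exponential coordinates.

Every $A$ is regular if there are no scalars. The same is true if $Q$ is \emph{triangular}, meaning that the labels can be ordered so that $Q^a$ contains only $F^b$ with $b<a$. In that case $F^a[A]$ is $\bar B^a+dA^a$ plus a polynomial in the earlier potentials and their exterior derivatives. The couplings worked out in \cite{BH} are triangular.

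All of this commutes with restriction to a slice. In particular, $B$ depends only on the spatial components of $A$.

\subsection{Action and Equations of Motion}

Let $Q$ be a gradient. Let $\Theta_k$ be the part of $\Theta$ with $k$ factors, and put
\begin{equation}
\Psi=\tfrac12\la F,Q(F)\ra-\Theta=\sum_k\Big(\frac k2-1\Big)\Theta_k .
\end{equation}
With $F[A]=B+dt\,E$, the action is
\begin{equation}
\boxed{\;S[A]=\int\Big[dt\,\Big(\tfrac12\la E,B\ra-\cH(B)\Big)+\Gamma\Big],\quad
\Gamma=\int_0^1\!ds\;A^a\,\partial_a\Psi(F(s)).\;} \label{action}
\end{equation}
It is local, and it is polynomial when $Q$ is triangular. It is manifestly invariant under all constant linear transformations of the labels that preserve $\omega$, $\cS$, $Q$ and $\bar B$.

\begin{theorem}\label{exist}
Let $Q$ be a gradient, with $D$, $\Sigma$ and $\bar B$ arbitrary.

(a) A regular $A$ makes (\ref{action}) stationary if and only if the column $\cF$ built from $B[A]$ by (\ref{calF}) solves (\ref{system}).

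(b) Let $F'$ be a solution of (\ref{system}) whose spatial part at $t=0$ is $B[A^\circ]$ for some regular $A^\circ$. Then $F'=F[A]$ for a regular stationary $A$. This holds on all of spacetime if $Q$ is triangular or there are no scalars, and near the initial slice in every case.
\end{theorem}

\begin{proof}
Variations have compact support, and $\simeq$ denotes equality up to an exact form. On spacetime times $[0,1]$ consider
\[
\Omega=\tfrac12\la\hat F,d\hat F\ra-\Theta(\hat F).
\]
By (\ref{flat}), $\Omega=\Psi(\hat F)=ds\,A^a\partial_a\Psi(F(s))$, because $\Psi(F(s))$ is a $(D+1)$-form on spacetime and vanishes. On the other hand, (\ref{grad}) gives
\[
\delta\Omega=\la\delta\hat F,R(\hat F)\ra+\tfrac12\,d\la\hat F,\delta\hat F\ra=\tfrac12\,d\la\hat F,\delta\hat F\ra .
\]
Integrating over $s$ and using $\delta F(0)=0$, we obtain
\[
\delta\Gamma\simeq\tfrac12\la F,\delta F\ra=\tfrac12\,dt\,\big(\la E,\delta B\ra-\la\delta E,B\ra\big).
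\]
The terms in $\delta E$ cancel in $\delta S$, and (\ref{ham}) leaves
\begin{equation}
\delta S=\int dt\,\la E-\cE(B),\delta B\ra. \label{dS1}
\end{equation}
Now insert $\delta B=\nabla\Delta$ and integrate by parts on $\Sigma$ with (\ref{parts}). By (\ref{flat}) and (\ref{split}), both $\nabla E=\dot B$ and the Gauss laws hold identically. Hence
\begin{equation}
\delta S=\int dt\,\la\dot B-\nabla\cE(B),\Delta\ra=\int\la\Delta,R(\cF)\ra. \label{dS2}
\end{equation}
For regular $A$ the column $\Delta$ is arbitrary. This proves (a).

For (b), write $F'=B'+dt\,E'$ and look for a purely spatial $A$. Equation (\ref{var}) with $y=t$ gives $E=U\dot A$. We therefore solve $U\dot A=E'$ with $A(0)=A^\circ$. The scalars obey a closed system of ordinary differential equations at each point of $\Sigma$, which has a regular solution near $t=0$.

By degree counting, the equation of form degree $p\geq1$ is affine in the $p$-form potentials and their time derivatives. It contains neither their spatial derivatives nor any higher potential. It is thus a linear ordinary differential equation once the lower potentials are known, and it can be solved wherever the scalars exist and are regular. For triangular $Q$, all potentials are found by successive integrations in $t$.

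Finally, $B[A]$ and $B'$ solve the same ordinary differential equation $\dot B=d_SE'+E'^b\partial_bQ(B)$ with the same initial value. Hence $F[A]=F'$, and $A$ is stationary by (a).
\end{proof}

Every solution is covered by (b) for a suitable $\bar B$, for instance its own initial value. For triangular $Q$ on $\Sigma=\mathbb R^{D-1}$ the single choice $\bar B=0$ suffices, by the Poincar\'e lemma applied to one label after another.

Equation (\ref{dS1}) shows that every variation with $\delta B=0$ is an invariance. The temporal components of $A$ therefore drop out, and $\Delta=\nabla\Lambda$ is a gauge transformation. On a nontrivial $\Sigma$ the remaining solutions of $\nabla\Delta=0$ are invariances as well. The action thus describes the field strengths and not the holonomies of flat potentials, as is already the case for free chiral forms \cite{BeH}.

\subsection{Symplectic Structure and Coupling to Gravity}

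Let $G[B]$ be a functional with $\delta G=\int_\Sigma\la X,\delta B\ra$. Using it as the Hamiltonian in (\ref{dS2}) shows that it generates $\delta B=\nabla X$. The Poisson bracket is therefore
\begin{equation}
[G,G']=\int_\Sigma\la X,\nabla X'\ra. \label{bracket}
\end{equation}
For lapse $N$ and shift $\xi$ one has $\cE=Ne+i_\xi B$, where $e(B)$ depends algebraically on the spatial metric. The Hamiltonian is $H[N]+P[\xi]$, with
\[
H[N]=\tfrac12\int_\Sigma N\la e,B\ra,\qquad P[\xi]=\tfrac12\int_\Sigma\la i_\xi B,B\ra .
\]
The functional $P[\xi]$ generates $\nabla i_\xi B=d_Si_\xi B+i_\xi Q(B)$, which is the Lie derivative of $B$ by the Gauss laws. It remains to compute one bracket. Antisymmetrizing (\ref{bracket}) removes the term $NN'\la e,\nabla e\ra$, and with it all dependence on $Q$:
\[
[H[N],H[N']]=-\tfrac12\int_\Sigma\eta\,\la e,e\ra,\qquad \eta=N\,d_SN'-N'\,d_SN .
\]
Let $\zeta$ be the vector dual to $\eta$. In an orthonormal frame, a boost along $\zeta$ changes $B+dt\,e$ by $dt\,i_\zeta B+\eta\,e$ and preserves twisted self-duality. Equation (\ref{iso}) then gives $\la i_\zeta B,B\ra+\eta\la e,e\ra=0$, so that
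\begin{equation}
[H[N],H[N']]=P[\zeta].
\end{equation}
This is the algebra of surface deformations \cite{Teit}. The theory is thus Lorentz invariant in flat space and couples covariantly to gravity, for every gradient $Q$.

\subsection{Special Cases and Extensions}

Take $D=11$, a 4-form $F$ and a 7-form $H$, with $\omega_{FH}=1$ and $\Theta=\kappa F^3/3$. Equation (\ref{flow}) with $\bar B=0$ gives $F=dA$ and $H=d\tilde A+\kappa AF$. Also $\Gamma=\kappa AF^2/6\simeq HF/6$. Denoting the spatial and temporal parts by subscripts, we get
\[
S=\tfrac12\int\big(H_SF_t-F_SH_t+\tfrac13HF\big)-\int dt\,\cH .
\]
This is the eleven-dimensional action of \cite{BH}, including its coefficient $1/3$. For Maxwell-Chern-Simons theory in $D=3$, $\Theta$ is quadratic and $\Gamma=0$, again as in \cite{BH}. For $D=2$, $\Gamma$ is the Wess-Zumino term and (\ref{action}) is the chiral action of \cite{KS}. The choice $\Theta\propto\epsilon_{ij}F_5F_3^iF_3^j$ in $D=10$ gives the type IIB coupling of the chiral form, for which no duality frame exists.

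The derivation of (\ref{dS2}) used only $\delta\cH=\la\cE,\delta B\ra$. It remains valid for any function $\cH$ of $B$ and of other fields, with $\cE$ defined by this relation. Nonlinear constitutive laws and scalar-dependent twist matrices are obtained in this way, although their Lorentz invariance is then a condition on $\cH$.

Yang-Mills couplings in any $D\geq3$ also fit, in the Stueckelberg form found for $D=4$ in \cite{Sam}. As in \cite{PSV}, take Lie-algebra-valued forms $a,f,g,h$ of degrees $1,2,D-2,D-1$, and pair $a$ with $h$ and $f$ with $g$. Let $\Theta$ be linear in $g$ and $h$, and such that $da=f-a^2$ and $df=-[a,f]$. Then $dg+[a,g]=\pm h$. Let $\cH$ be the Maxwell energy of $(f,g)$ plus a Lagrange multiplier times the spatial part of $h$. The equations for $\cF$ then set $h=0$ and $g=*f$, and reduce to those of Yang and Mills.

\section{Only Gradient Couplings Have an Action}

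\subsection{The Class of Actions}

From now on spacetime is Minkowski space and $Q$ has no linear terms. Consider any finite set of fields $\phi^i$. A \emph{local function} is a formal power series in these fields and their derivatives, with constant coefficients and finitely many derivatives at each order. Let the Lagrangian be a local function that starts at quadratic order, with Euler-Lagrange expressions
\[
\cL=K\phi+O(\phi^2).
\]
The differential operator $K$ is formally self-adjoint. We do not assume Lorentz invariance, nor that potentials are among the fields. We say that this is an \emph{action for} (\ref{system}) if three conditions hold.
\begin{enumerate}
\item[(i)] \emph{The equations follow from it.} There is a twisted self-dual column of local functions $F[\phi]=\Phi\phi+O(\phi^2)$ with $R(F[\phi])=\mathcal N\cL$, where $\mathcal N=\mathcal N_0+O(\phi)$ is a differential operator with local coefficients.
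\item[(ii)] \emph{The free brackets are standard.} For $\alpha$ of weight $-1$, define $\phi_\alpha$ by integration by parts, so that $\la\alpha,\mathcal N_0\,j\ra\simeq\phi_\alpha\cdot j$ for all $j$. Then $\Phi\phi_\alpha=d\alpha$ whenever $d\alpha$ is twisted self-dual.
\item[(iii)] \emph{The interaction is consistent.} Every Noether identity $G_0K=0$ of the quadratic action extends to an identity $(G_0+O(\phi))\cL=0$.
\end{enumerate}
Top forms are identified with densities here. If $F[\phi]$ is twisted self-dual only as a consequence of the field equations, one replaces it by $\frac12(1+\tau)F[\phi]$.

To see the meaning of (ii), note that $\la\alpha,\Phi\phi\ra$ is a conserved current of the linear theory, and that $\phi\to\phi+\phi_\alpha$ is its Noether symmetry. Condition (ii) says that this symmetry shifts $F$ by $d\alpha$, which is the content of (\ref{bracket}) at $Q=0$. Some condition of this kind is indispensable, since any equation can be imposed with a Lagrange multiplier at the price of vanishing brackets.

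We shall need the fact that $\Phi\phi$ is gauge invariant. For any linear differential operator $g$ with constant coefficients,
\begin{equation}
Kg=0\quad\Longrightarrow\quad\Phi g=0. \label{ginv}
\end{equation}
Indeed, $d\Phi=\mathcal N_0K$, so every column in the image of $\Phi g$ is closed and twisted self-dual. Hence $\Box\,\Phi g=0$ as an operator, which forces $\Phi g=0$.

\begin{theorem}\label{converse}
Suppose that $2\le n_a\le D-2$ for all $a$, and that $Q$ has no linear terms. Then (\ref{system}) has an action satisfying (i)--(iii) if and only if $Q$ is a gradient.
\end{theorem}

If $Q$ is a gradient, take (\ref{action}) with $\bar B=0$, the spatial potentials as fields, and $F[\phi]=\cF$. Equation (\ref{dS2}) gives (i), and also (ii), with $\phi_\alpha$ the spatial part of $\alpha$. By (\ref{ginv}) and the algebraic Poincar\'e lemma, the gauge transformations of the quadratic action are $\delta A=d_S\Lambda$. They extend to $\Delta=\nabla\Lambda$, which gives (iii).

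For the converse, let $Q_r$ be the part of $Q$ with $r$ factors. We fix $m\ge3$, assume that $Q_r$ is a gradient for $r<m-1$, and show that $Q_{m-1}$ is one too. The idea is that an action makes the amplitude for $m$ waves independent of which wave is regarded as outgoing.

\subsection{Plane-Wave Expansion}

We use the expansion in nilpotent amplitudes of \cite{RS}. Take complex null vectors $k_1,\dots,k_m$ whose only linear relation is $\sum_jk_j=0$. Take plane waves $\alpha_j\propto e^{k_j\cdot x}$ such that $f_j=d\alpha_j$ is twisted self-dual. Introduce commuting parameters with $\epsilon_j^2=0$. For $I\subset\{1,\dots,m\}$ put $\epsilon_I=\prod_{j\in I}\epsilon_j$ and $k_I=\sum_{j\in I}k_j$. On any other quantity, a subscript $I$ denotes the coefficient of $\epsilon_I$. The complement of $\{j\}$ is written $\hat\jmath$.

There is a nonempty Zariski-open set $\mathcal U\subset\C^D$ on which the left kernel of the symbol $K(k)$ is spanned by Noether identities $G_0(k)$. To see this, take a basis of the left kernel over the rational functions and clear denominators. We assume for now that
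\begin{equation}
k_I\in\mathcal U\qquad\text{for }2\le|I|\le m-2. \label{generic}
\end{equation}

We claim that there is a field $\phi=\sum_{1\le|I|\le m-2}\epsilon_I\phi_I$, with $\phi_I\propto e^{k_I\cdot x}$ and $\phi_{\{j\}}=\phi_{\alpha_j}$, such that
\begin{equation}
\cL_I=0\qquad\text{for }|I|\le m-2. \label{low}
\end{equation}
For $|I|=1$ this holds because, for any $\psi$,
\[
\phi_{\alpha_j}\cdot K\psi\simeq\la\alpha_j,d\Phi\psi\ra\simeq\la f_j,\Phi\psi\ra=0
\]
by (\ref{iso}). For larger $I$ we have $\cL_I=K(k_I)\phi_I+s_I$, with $s_I$ already determined by the smaller subsets. Condition (iii) and induction give $G_0(k_I)s_I=0$ for all $G_0$. By (\ref{generic}), $s_I$ lies in the image of $K(k_I)$, and $\phi_I$ can be chosen as required.

Call the coefficient of $\epsilon_1\cdots\epsilon_m$ the \emph{top} coefficient. It is independent of $x$ for any local function, so it vanishes for a total derivative. Let $\mathcal M$ be the top coefficient of the Lagrangian. The derivation $\epsilon_j\,\partial/\partial\epsilon_j$ preserves top coefficients, and acts on the field as the variation $\delta\phi=\sum_{I\ni j}\epsilon_I\phi_I$. With (\ref{low}), this gives $\mathcal M=\phi_{\alpha_j}\cdot\cL_{\hat\jmath}$ for every $j$.

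Now let $F=F[\phi]$ and $R=R(F)$. By (ii), $F_{\{j\}}=f_j$. By (i) and (\ref{low}), $R_I=0$ for $|I|\le m-2$, and $R_{\hat\jmath}=\mathcal N_0\cL_{\hat\jmath}$. Using also $\nabla R=0$, we conclude that
\begin{equation}
dR_{\hat\jmath}=0,\qquad\la\alpha_j,R_{\hat\jmath}\ra=\mathcal M\qquad\text{for every }j. \label{amp}
\end{equation}

\subsection{Energy-Momentum Balance}

Let $\xi$ be a constant vector. The Lie derivative of $F$ along $\xi$ is twisted self-dual, and the $(D+1)$-form $\la dF,F\ra$ vanishes. Therefore
\[
0=\la d\,i_\xi F+i_\xi dF,F\ra=d\la i_\xi F,F\ra+2\la i_\xi F,dF\ra .
\]
It follows that $\la i_\xi F,R\ra+\la i_\xi F,Q(F)\ra$ has zero top coefficient.

In the first term we use $i_\xi f_j=(\xi\cdot k_j)\alpha_j-d\,i_\xi\alpha_j$. By (\ref{amp}), its top coefficient is $\sum_j(\xi\cdot k_j)\mathcal M=0$.

In the second term, each $Q_r$ with $r<m-1$ contributes $i_\xi\Theta_{r+1}(F)$, which vanishes because $\Theta_{r+1}(F)$ is a $(D+1)$-form. The $Q_r$ with $r\ge m$ have too many factors to contribute. Only $Q_{m-1}$ remains. Let $q_j$ be the coefficient of $\epsilon_{\hat\jmath}$ in $Q_{m-1}(\sum_i\epsilon_if_i)$. It is closed, and so we obtain $\sum_j(\xi\cdot k_j)\la\alpha_j,q_j\ra=0$. Since $\xi$ is arbitrary and the momenta obey only one linear relation,
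\begin{equation}
\la\alpha_1,q_1\ra=\la\alpha_2,q_2\ra. \label{contact}
\end{equation}

For columns $u_j$ of free variables of weight zero, let $T(u_1;u_2,\dots,u_m)$ be the coefficient of $\epsilon_2\cdots\epsilon_m$ in $\la u_1,Q_{m-1}(\sum_{j\ge2}\epsilon_ju_j)\ra$. It is symmetric in its last $m-1$ arguments. Write
\[
T(u_1;u_2,u_3,\dots)-T(u_2;u_1,u_3,\dots)=Z_{a_1\dots a_m}u_1^{a_1}\cdots u_m^{a_m},
\]
where $\sum_jn_{a_j}=D+1$. If $Z=0$, then $T$ is totally symmetric and $Q_{m-1}$ is the gradient of $T(F;F,\dots,F)/m!$.

The two sides of (\ref{contact}) are obtained from the two terms on the left by putting $u_1=\theta\alpha_1$ and $u_2=\theta\alpha_2$ respectively, with $u_j=f_j$ otherwise. Here $\theta$ is an auxiliary constant of degree one. The form $\alpha_1^{a_1}\alpha_2^{a_2}f_3^{a_3}\cdots f_m^{a_m}$ is constant, hence closed, and this gives $f_1^{a_1}\theta\alpha_2^{a_2}f_3^{a_3}\cdots=\theta\alpha_1^{a_1}f_2^{a_2}f_3^{a_3}\cdots$. Thus (\ref{contact}) reads
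\begin{equation}
Z_{a_1\dots a_m}\,\alpha_1^{a_1}f_2^{a_2}\cdots f_m^{a_m}=0. \label{Z}
\end{equation}

\subsection{Choice of Momenta and Polarizations}

It remains to show that (\ref{Z}) forces $Z=0$. Fix degrees $\nu_j\ge2$ with $\sum_j\nu_j=D+1$. Let $w_j$ be a complex vector supported on the labels of degree $\nu_j$. If $\nu_j=D/2$, we take $w_j$ to be an eigenvector of $\cS$. Such eigenvectors span, because $\cS^2=\pm1$ on those labels. Choose constant $(\nu_j-1)$-forms $\beta_j$ with $i_{k_j}\beta_j=0$, and set
\[
f_j=(1+\tau)\,(w_j\,k_j\wedge\beta_j)\,e^{k_j\cdot x}.
\]
This column is twisted self-dual and closed, so it is the derivative of a plane wave $\alpha_j$.

Expand (\ref{Z}), and let $J$ be the set of waves for which the term with $\tau$ is taken. The degrees must still add up to $D+1$, so $\sum_{j\in J}\nu_j=|J|D/2$. This is impossible for $|J|\ge3$, since $3D/2>D+1$. It is impossible for $|J|=2$, since the remaining degrees would add up to $1$. So $J$ is empty or consists of one wave of degree $D/2$, and there is at most one such wave. Equation (\ref{Z}) becomes
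\begin{equation}
Z_{a_1\dots a_m}w_1^{a_1}\cdots w_m^{a_m}\,(W_0+W_1)=0,\qquad
W_0=\pm\,k_2\wedge\dots\wedge k_m\wedge\beta_1\wedge\dots\wedge\beta_m ,
\end{equation}
where $W_1$ is either absent or contains one Hodge star. A reflection of all the $k_j$ and $\beta_j$ reverses $W_0$ and preserves $W_1$. If $W_0\ne0$, we can therefore arrange that $W_0+W_1\neq0$.

For $m=3$, take independent, orthogonal null vectors $k_1,k_2$, and vectors $l_1,l_2$ with $k_i\cdot l_j=\delta_{ij}$. Let $l_2$ be a factor of $\beta_1$ and $l_1$ a factor of $\beta_2$. For the other $D-4$ factors of the $\beta_j$, use a basis of the space orthogonal to these four vectors. Then $W_0\ne0$, and (\ref{generic}) is empty.

For $m\ge4$, the Gram matrix of $k_1,\dots,k_{m-1}$ ranges over the linear space of symmetric matrices with zero diagonal and zero sum of entries. The determinant does not vanish identically on this space, as is shown by the matrix $z_iz_j(1-\delta_{ij})$ with $z=(1,\dots,1,\frac{3-m}2)$. Neither does $k_I^2$ for $2\le|I|\le m-2$: passing to the complement if $m\in I$, it is a sum over a nonempty proper subset of the off-diagonal entries. Choose momenta for which all these quantities are nonzero. The space orthogonal to them is complementary to their span and has dimension $D-m+1=\sum_j(\nu_j-1)$. Distributing a basis of it among the $\beta_j$ gives $W_0\ne0$.

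Finally, the connected group $\C^*\times SO(D,\C)$ of rescalings and rotations moves each non-null $k_I$ over a dense open set. A generic element therefore enforces (\ref{generic}), while keeping $W_0+W_1\ne0$. Hence $Z=0$, and Theorem \ref{converse} is proved.

\subsection{Two Examples}

In five dimensions the equations $dF^i=0$, $d\,{*F^i}=C^i{}_{jk}F^jF^k$ are integrable for all constants $C^i{}_{jk}=C^i{}_{kj}$. A pairing $\omega$ amounts to a kinetic matrix $g_{ij}$, and an action exists exactly when $g_{il}C^l{}_{jk}$ is totally symmetric. For $d\,{*F^1}=F^2\wedge F^2$, $d\,{*F^2}=0$ this requires $g_{11}=0$. No choice of auxiliary fields gives that system an action with a positive kinetic matrix.

The exclusion of scalars from Theorem \ref{converse} cannot simply be dropped. Take a free scalar $\varphi$ and a free Maxwell field in $D=4$, and use $F=e^\varphi(dA,*dA)$ as the 2-form field strengths. Then $dF=d\varphi\wedge F$ and $d\,{*d\varphi}=0$. This coupling is not a gradient, yet the free action satisfies (i)--(iii).

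\section{Spacetime Covariance Cannot Be Made Manifest}

The action (\ref{action}) yields only a derivative of the twisted self-duality condition on $F[A]$, and it singles out a time direction. We now show that both features are forced already at quadratic order, for any degrees $1\le n_a\le D-1$. We call a quadratic action \emph{manifestly covariant} if it involves finitely many real tensor fields and $K$ is Lorentz covariant.

\subsection{Actions Containing Both Potentials}

\begin{theorem}\label{nopot}
Let a quadratic action satisfy (i) and (ii), with $Q=0$. Then there are no linear differential operators $C,Y$ with constant coefficients such that $\Phi=dC+YK$. In other words, $F=dA$ with local potentials $A=C\phi$ is never a local consequence of the field equations. If the action, $\Phi$ and $C$ are manifestly covariant, the spatial equation $B=d_SA$ is not one either.
\end{theorem}

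\begin{proof}
Suppose that $\Phi=dC+YK$. Then $(\mathcal N_0-dY)K=0$. For $u$ of weight zero, define $\psi_u$ by $\la u,Yj\ra\simeq\psi_u\cdot j$. Taking adjoints gives $K(\phi_\alpha-\psi_{d\alpha})=0$ for all $\alpha$. By (\ref{ginv}) and (ii), $\Phi\psi_f=f$ for every constant twisted self-dual $f$.

For constant $u$ and $v$ the fields $\psi_u$ and $\psi_v$ are constant, so $dC\psi_v=0$. Hence $\la u,\Phi\psi_v\ra=\psi_u\cdot K\psi_v$, which is symmetric in $u$ and $v$. It follows that
\[
\la u,f\ra=\la u,\Phi\psi_f\ra=\la f,\Phi\psi_u\ra=0,
\]
where the last step uses (\ref{iso}). As $u$ is arbitrary, this contradicts the invertibility of $\omega$.

In the covariant case, the components of $(\Phi-dC)\phi$ that are local consequences of the field equations form a Lorentz-invariant space. The spatial components generate all components under Lorentz transformations, and the last assertion follows.
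\end{proof}

\subsection{Actions Without Extra Degrees of Freedom}

One might still hope for a covariant action that contains no potentials. The next result assumes nothing about potentials or brackets. We say that a quadratic action \emph{describes exactly} a given free field if its gauge-invariant linear local observables, modulo the field equations, are the components of that field strength and their derivatives, transforming in the usual way and subject only to the free equations.

\begin{theorem}\label{nocov}
(a) In $D=4\ell+2$, no manifestly covariant quadratic action describes exactly one chiral $2\ell$-form.

(b) In $D=4\ell$, no such action describes exactly one Maxwell $(2\ell-1)$-form and is invariant under an $SO(2)$ that acts on the fields by constant matrices, commutes with the Lorentz group, and rotates $F$ into $*F$.
\end{theorem}

\begin{proof}
We derive a parity obstruction, using standard facts about modules over $\mathcal R=\C[k_0,\dots,k_{D-1}]$ \cite{Eis}. Let $G$ be the complexified Lorentz group, multiplied in case (b) by the complexified $SO(2)$. For a finitely generated $G$-equivariant module $M$, define the virtual character
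\[
\chi(M)=\sum_i(-1)^i\,\mathrm{Tor}_i^{\mathcal R}(M,\C),\qquad \C=\mathcal R/(k).
\]
It is additive in exact sequences, it is unchanged by $k\to-k$, and $\chi(\mathcal R\otimes V)=V$. By the Koszul resolution, a finite-dimensional module $V$ supported at $k=0$ has $\chi=\lambda V$, where
\[
\lambda=\sum_j(-1)^j\Lambda^j=\prod_{i=1}^{D/2}(1-t_i)(1-t_i^{-1}).
\]
Here $\Lambda^j$ is the character of $j$-forms, and the $t_i$ are coordinates on the maximal torus. Dualizing a finite equivariant projective resolution gives
\begin{equation}
\chi(M)^\vee=\sum_i(-1)^i\chi\big(\mathrm{Ext}^i(M,\mathcal R)\big), \label{ext}
\end{equation}
where $\vee$ denotes the dual representation.

Let the fields span the representation $V$. The linear local observables modulo the field equations form the cokernel $M$ of $K:\mathcal R\otimes V^\vee\to\mathcal R\otimes V$. An observable is gauge invariant when it annihilates all polynomial null vectors of $K$, that is, when it is a combination of the equations with rational coefficients. The gauge-invariant observables thus form the torsion submodule $M_0\subset M$.

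Since $K(k)^T=K(-k)$, the terms in (\ref{ext}) are the following, up to $k\to-k$.
\begin{itemize}
\item $\mathrm{Ext}^0$ is the kernel of $K$. Its $\chi$ is $\chi(M)+V^\vee-V$.
\item $\mathrm{Ext}^1$ consists of the sources that obey all Noether identities, modulo the image of $K^T$. This is the torsion of the cokernel, namely $M_0$.
\item For $i\ge2$, $\mathrm{Ext}^i$ has Lorentz-invariant support of codimension at least two. Every nonzero orbit in $\C^D$ has codimension one, so these modules are finite-dimensional and supported at $k=0$. Together they contribute $\lambda\mu$, where $\mu=\sum_{i\ge2}(-1)^i\,\mathrm{Ext}^i$.
\end{itemize}
Hence $\chi(M_0)=\chi(M)-\chi(M)^\vee+V^\vee-V+\lambda\mu$. Adding the dual equation eliminates the unknown field content:
\begin{equation}
\chi(M_0)+\chi(M_0)^\vee=\lambda\,(\mu+\mu^\vee). \label{parity}
\end{equation}

We now compute the left-hand side. Put $n=D/2$ and $\Lambda^n=\Lambda_++\Lambda_-$. The observables of a closed $n$-form of one chirality form a module $M_\pm$ with resolution
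\[
0\to\mathcal R\otimes\Lambda^D\to\dots\to\mathcal R\otimes\Lambda^{n+1}\to\mathcal R\otimes\Lambda_\pm\to M_\pm\to0 .
\]
The maps between free modules are $i_k$, followed in the last one by the chiral projection. This is the exact Koszul complex except at $\Lambda^{n+1}$. There, if $i_k\gamma$ has a definite chirality, it is annihilated by both $i_k$ and $k\wedge$, hence by $k^2$, and so it vanishes. The sequence is therefore exact, and
\[
2\chi(M_\pm)=(-1)^n\lambda\pm(\Lambda_+-\Lambda_-).
\]
Characters are Laurent polynomials and $\lambda\ne0$, so $\lambda$ can be cancelled in (\ref{parity}).

In case (a), $n$ is odd, $\Lambda_+^\vee=\Lambda_-$ and $M_0=M_\pm$. We get $\mu+\mu^\vee=-1$. This is impossible, because $\mu+\mu^\vee$ has even dimension.

In case (b), $n$ is even and $\Lambda_\pm^\vee=\Lambda_\pm$. The two chiralities carry opposite duality characters $q^{\pm1}$, so $M_0=qM_+\oplus q^{-1}M_-$. We get $\mu+\mu^\vee=q+q^{-1}$. The fields and the action are real, so the restriction of $\mu$ to $SO(2)$ is a real virtual representation and equals its dual. Thus $2\mu=q+q^{-1}$ on $SO(2)$, which is again impossible.
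\end{proof}

Each of the known covariant formulations gives up a hypothesis. That of \cite{MWY} has infinitely many fields. Those of \cite{PST,Mk} must be expanded around a scalar with nonzero gradient, which makes $K$ non-covariant. That of \cite{Sen} has an additional propagating form, as Theorem \ref{nocov} requires, and its physical field strength is not the derivative of a local potential, as Theorem \ref{nopot} requires.

\section{Conclusion}

The action principle for twisted self-duality is governed by one algebraic condition, namely that the couplings be the gradient of a polynomial $\Theta$ of form degree $D+1$. When this holds, (\ref{action}) is an action in which all electric and magnetic potentials appear on the same footing, in any dimension and on any spatial manifold. For massless gauge forms, no other coupling has a consistent local action with the standard free brackets. The non-manifest covariance of the two-potential action is, in the sense of Theorems \ref{nopot} and \ref{nocov}, unavoidable.

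Two questions have not been settled here. The action (\ref{action}) allows scalars and linear terms in $Q$, but the converse has been proved only without them, and with scalars it can hold at best up to field redefinitions. Also, on a nontrivial $\Sigma$ we have described only the classical field strengths. The holonomies and the quantization of fluxes require the additional global data discussed in \cite{SS}.

\begin{thebibliography}{99}
\bibitem{CJLP} E. Cremmer, B. Julia, H. L\"u and C. N. Pope, Nucl. Phys. B 535 (1998) 242, hep-th/9806106.
\bibitem{SS} H. Sati and U. Schreiber, ``Flux quantization on phase space,'' arXiv:2312.12517.
\bibitem{BH} C. Bunster and M. Henneaux, ``The action for twisted self-duality,'' Phys. Rev. D 83 (2011) 125015, arXiv:1103.3621.
\bibitem{DT} S. Deser and C. Teitelboim, Phys. Rev. D 13 (1976) 1592.
\bibitem{HT} M. Henneaux and C. Teitelboim, Phys. Lett. B 206 (1988) 650.
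\bibitem{ScSe} J. H. Schwarz and A. Sen, Nucl. Phys. B 411 (1994) 35.
\bibitem{PST} P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. D 55 (1997) 6292, hep-th/9611100.
\bibitem{Mk} K. Mkrtchyan, ``On covariant actions for chiral $p$-forms,'' arXiv:1908.01789.
\bibitem{sugra} I. Bandos, N. Berkovits and D. Sorokin, hep-th/9711055; G. Dall'Agata, K. Lechner and M. Tonin, hep-th/9806140; I. Bandos, A. Nurmagambetov and D. Sorokin, hep-th/0301153.
\bibitem{Sam} H. Samtleben, ``Actions for non-abelian twisted self-duality,'' arXiv:1105.3216.
\bibitem{ACHST} A. S. Arvanitakis, L. T. Cole, O. Hul\'{\i}k, A. Sevrin and D. C. Thompson, arXiv:2212.11412.
\bibitem{EJM} O. Evnin, E. Joung and K. Mkrtchyan, ``Democratic Lagrangians from topological bulk,'' arXiv:2309.04625.
\bibitem{BCH} K. Bering, S. Chakrabarti and O. Hul\'{\i}k, ``Chern--Simons origin of Sen's action and its non-Abelian generalisation,'' arXiv:2612.29136.
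\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, hep-th/9502010.
\bibitem{PSV} J. Pulmann, P. \v{S}evera and F. Valach, ``A non-abelian duality for (higher) gauge theories,'' arXiv:1909.06151.
\bibitem{HK} M. Henneaux and B. Knaepen, ``All consistent interactions for exterior form gauge fields,'' hep-th/9706119.
\bibitem{MS} N. Marcus and J. H. Schwarz, Phys. Lett. B 115 (1982) 111.
\bibitem{BeH} X. Bekaert and M. Henneaux, ``Comments on chiral $p$-forms,'' hep-th/9806062.
\bibitem{Teit} C. Teitelboim, Ann. Phys. 79 (1973) 542.
\bibitem{KS} J. Sonnenschein, Nucl. Phys. B 309 (1988) 752; C. Klim\v{c}\'{\i}k and P. \v{S}evera, hep-th/9512040.
\bibitem{RS} A. A. Rosly and K. G. Selivanov, hep-th/9611101.
\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995), Chapters 17--19.
\bibitem{MWY} B. McClain, Y.-S. Wu and F. Yu, Nucl. Phys. B 343 (1990) 689.
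\bibitem{Sen} A. Sen, ``Self-dual forms: action, Hamiltonian and compactification,'' J. Phys. A 53 (2020) 084002, arXiv:1903.12196.
\end{thebibliography}

\end{document}
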